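\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
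\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Representation Growth via Lie Algebras]{Representation Growth of
  Arithmetic Groups\\ via Their Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\Gamma$ be an infinite arithmetic subgroup of a simply connected,
  absolutely almost simple group over a number field, and assume that
  its congruence kernel is finite. Avni, Klopsch, Onn and Voll proved
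  that the degree of representation growth of $\Gamma$ depends only on
  the absolute root system.

  We give a short proof of their theorem which uses no model theory and
  expresses the degree in terms of pole orders on a compactification of
  the Lie algebra. The main step compares the local representation zeta
  functions, uniformly in the prime, with $p$-adic integrals of the
  minors of the commutator matrix. It rests on the fact that the
  stabilizers arising in Clifford theory are cut out by linear equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background and Motivation}
Let $K$ be a number field with ring of integers $O$, let $S$ be a finite
set of places, and let $O_S$ be the ring of $S$-integers. Let $\bG$ be an
affine group scheme of finite type over $O_S$ with connected, simply
connected, absolutely almost simple generic fiber, and let $\Phi$ be its
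absolute root system. If $\Gamma=\bG(O_S)$ is infinite, we call it an
\emph{arithmetic group of type $\Phi$}. It has the \emph{weak Congruence
Subgroup Property} (wCSP) if the map from its profinite completion to
$\prod_{\fp\notin S}\bG(O_\fp)$ has finite kernel.

\begin{definition*}
  The representation zeta function of a group $G$ is
  \[
  \zeta_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s}.
  \]
  Here $\Irr(G)$ is the set of characters of the finite-dimensional
  irreducible complex representations, taken to be continuous if $G$ is
  profinite and rational if $G$ is algebraic. The abscissa of convergence
  $\alpha(G)$ is the \emph{degree of representation growth} of $G$.
\end{definition*}

Lubotzky and Martin~\cite{LM} showed that the wCSP implies
$\alpha(\Gamma)<\infty$. Larsen and Lubotzky~\cite{LL} obtained an Euler
factorization of the zeta function, and conjectured that all irreducible
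lattices in a given higher rank semi-simple group have the same degree of
representation growth. Avni~\cite{A} proved that $\alpha(\Gamma)$ is
rational under the wCSP. Finally, Avni, Klopsch, Onn and
Voll~\cite[Theorem~1.1]{AKOV} proved that it depends only on~$\Phi$. In
characteristic $0$ this reduces the conjecture of Larsen and Lubotzky to
Serre's conjecture on the congruence kernel. To our knowledge, theirs is
the only proof in the literature. The purpose of this paper is to give a
simpler one.

\subsection{Discussion of Main Results}\label{sec:results}
We first describe the value of $\alpha(\Gamma)$. Take an absolutely
simple Lie algebra of type $\Phi$ over a field of characteristic $0$. A
basis $e_1,\dots,e_d$ identifies its dual space with $\bA^d$. Let
$f_0=1,f_1,\dots,f_m$ be the minors, of all sizes, of the commutator
matrix
\[
\mathcal{R}(x)=\big(x([e_i,e_j])\big)_{i,j},\qquad x\in\bA^d .
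\]
Call a smooth projective variety $X$ \emph{adapted} if it contains
$\bA^d$ as a dense open subset and $(f_0:\dots:f_m)$ extends to a
morphism $X\to\bP^m$. For each irreducible component $D_i$ of
$X\smallsetminus\bA^d$, let $\lambda_i$ be the largest pole order of the
$f_j$ along $D_i$, and let $\rho_i\in\Z$ be the pole order of
$dx=dx_1\wedge\dots\wedge dx_d$ along $D_i$. Put
\begin{equation}\label{eq:alpha}
  \alpha_\Phi=2\max_i\frac{\rho_i}{\lambda_i}-2 .
\end{equation}
We check in Section~\ref{sec:constant} that this is a well-defined
rational number depending only on $\Phi$. For $\Phi=A_1$, for instance,
one may take $X=\bP^3$. Then $\rho_1=4$ and $\lambda_1=2$, which gives
the known value $\alpha_{A_1}=2$.

\begin{thm}\label{thm:main}
  Every arithmetic group $\Gamma$ of type $\Phi$ with the wCSP satisfies
  $\alpha(\Gamma)=\alpha_\Phi$.
\end{thm}

This is \cite[Theorem~1.1]{AKOV} together with a formula for the
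constant. We deduce it from the following adelic statement, which
contains the base change theorem \cite[Theorem~1.5]{AKOV}.

\begin{thm}\label{thm:adelic}
  Let $\bG$ be an affine group scheme of finite type over $O_S$ whose
  generic fiber is non-trivial, connected, simply connected and
  semi-simple. Let $\Phi_1,\dots,\Phi_l$ be the irreducible components of
  its absolute root system. Then
  $\alpha\big(\prod_{\fp\notin S}\bG(O_\fp)\big)=\max_i\alpha_{\Phi_i}$.
\end{thm}

The proof replaces groups by Lie rings. For a finite or profinite Lie
ring $\fh$, let $\fh^\vee$ be the Pontryagin dual of its additive group.
For $\omega\in\fh^\vee$ put
\[
\Rad\omega=\{y\in\fh\mid\omega([y,\fh])=1\},\qquad
\deg\omega=|\fh:\Rad\omega|^{1/2},
\]
and define
\[
\eta_\fh(s)=\sum_{\omega\in\fh^\vee}(\deg\omega)^{-2-s}.
\]
Jaikin-Zapirain~\cite{Jai} showed that $\eta_\fh$ is the zeta function of
the group $\exp\fh$ when the latter is a uniform pro-$p$ group with
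finite abelianization. We show that an approximate version of his formula
holds for the full group $\bG(O_\fp)$.

\begin{thm}\label{thm:compare}
  Let $\bG$ be a simply connected, absolutely almost simple group over
  $K$, with a fixed model over $O_S$. Write $G_\fp=\bG(O_\fp)$ and
  $\fg_\fp=\Lie(\bG)(O_\fp)$, and let $\bar G_\fp$, $\bar\fg_\fp$ be
  their reductions modulo $\fp$. There is a constant $C$ such that, for
  almost all $\fp$ and all real $s\ge0$,
  \[
  C^{-1-s}\big(\eta_{\fg_\fp}(s)-\eta_{\bar\fg_\fp}(s)\big)\le
  \zeta_{G_\fp}(s)-\zeta_{\bar G_\fp}(s)\le
  C^{1+s}\big(\eta_{\fg_\fp}(s)-\eta_{\bar\fg_\fp}(s)\big).
  \]
\end{thm}

The series $\eta_{\fg_\fp}(s)$ is the integral of
$(\max_j|f_j|)^{-1-s/2}$ over $K_\fp^d$. Thus Theorem~\ref{thm:compare}
answers the question, raised in \cite[Section~1.2]{AKOV}, whether
polynomials suffice to approximate the local factors.

Our Clifford theory follows the pattern of \cite{A} and
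\cite[Section~5]{AKOV}: one alternately passes to an inertia group and
enlarges a normal pro-$p$ subgroup, until the quotient is reductive. The
same pattern occurs in work of Duflo~\cite{Du} on real groups and of
Hadas~\cite{Ha} on groups over finite rings. In \cite{AKOV} every step is
encoded by quantifier-free definable functions. The stabilizers are
controlled using Witt vectors, the Greenberg functor and elimination of
quantifiers, and a uniform formula for definable integrals is then
established. Two observations let us dispense with these arguments.
\begin{itemize}
\item[$\circ$] The stabilizers are governed by intersections of one fixed
  algebraic group with linear subspaces (Lemma~\ref{lem:linear}). They
  therefore lie in a single family of finite type, whatever the prime and
  the level. The proof adapts Richardson's argument for reductive
  pairs~\cite{Ri}. Reductions of such stabilizers are studied under the
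  name of shadows in \cite{AKOV2,Zo}.
\item[$\circ$] The outcome of the recursion need not be described. The
  same recursion computes $\eta_{\fg_\fp}$, so it is enough to compare
  the two computations term by term.
\end{itemize}
For finite groups of Lie type we count characters by semi-simple classes,
as in \cite{LiS} and \cite[Section~3]{AKOV}, but cruder bounds suffice.
We estimate the final integral by the method of Denef~\cite{De}, in the
form used for height integrals by Chambert-Loir and Tschinkel~\cite{CT}.
For congruence subgroups, integrals of minors appear already
in~\cite{AKOV1}.

No result of \cite{A,AKOV,AKOV1,AKOV2} is used in the proofs. Our main
external inputs are the Euler factorization, the orbit method for pro-$p$
groups, Lusztig's Jordan decomposition of characters, the
Landazuri--Seitz bounds, and resolution of singularities.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:reduction} derives
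Theorems~\ref{thm:main} and~\ref{thm:adelic} from
Theorem~\ref{thm:compare} and two estimates. These estimates are proved
in Sections~\ref{sec:finite} and~\ref{sec:integrals}.
Section~\ref{sec:stab} describes the stabilizers, and
Section~\ref{sec:count} contains the proof of Theorem~\ref{thm:compare}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item[$\circ$] We put $r=\rk\Phi$, $N=|\Phi^+|$, $d=r+2N$ and
  $\kappa=N/(r+1)$.
\item[$\circ$] The residue field of $\fp$ has cardinality $q$ and
  characteristic $p$. A bar denotes reduction modulo $\fp$.
\item[$\circ$] The variable $s$ is real and non-negative, and series take
  values in $[0,\infty]$.
\item[$\circ$] We write $f\lesssim g$ if $f\le C^{1+s}g$ for a constant
  $C$, and $f\sim g$ if $f\lesssim g\lesssim f$. Constants, and the words
  ``bounded'' and ``large'', depend only on $K$, $\bG$ and choices made
  once over $K$. In Proposition~\ref{prop:finite} and
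  Section~\ref{sec:finite} they depend only on bounds for the dimension
  and the number of components of the group in question.
\end{itemize}

\section{Reduction of the Main Results to
  Theorem~\ref{thm:compare}}\label{sec:reduction}

The abscissa $\alpha(G)$ is a commensurability invariant
\cite[Corollary~4.5]{LL}. More precisely, for an open subgroup $H$ of a
profinite group $G$, Frobenius reciprocity gives
\begin{equation}\label{eq:index}
  |G:H|^{-1-s}\zeta_H(s)\le\zeta_G(s)\le|G:H|\,\zeta_H(s).
\end{equation}
Let $\bG$ be simply connected and absolutely almost simple of type
$\Phi$. Fix an embedding $\bG_K\subset\GL_n$ and a basis $e_1,\dots,e_d$
of $\Lie\bG_K$ with structure constants in $O$. For every prime $\fp$ let
\[
G_\fp=\bG(K_\fp)\cap\GL_n(O_\fp),\qquad
\fg_\fp=O_\fp e_1+\dots+O_\fp e_d .
\]
For almost all $\fp$ this agrees with the notation of
Theorem~\ref{thm:compare}. For the other $\fp\notin S$, the groups
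$G_\fp$ and $\bG(O_\fp)$ are commensurable. We need the following two
estimates.

\begin{prop}\label{prop:finite}
  Let $\bL$ be a simply connected, absolutely almost simple group of type
  $\Phi$ over a finite field $\F_q$ of large characteristic, with Lie
  algebra $\fl$. Then both $f=\zeta_{\bL(\F_q)}$ and $f=\eta_\fl$ satisfy
  \[
  q^{r-Ns}\lesssim f(s)-1\lesssim q^{r-Ns}+q^{-\kappa s}.
  \]
\end{prop}

\begin{prop}\label{prop:integral}
  The number $\alpha_\Phi$ depends only on $\Phi$, and
  $\alpha_\Phi\ge(r+1)/N$. For $s\ge\alpha_\Phi$, the value
  $\eta_{\fg_\fp}(s)$ is finite for every $\fp$. The sum
  $\sum_\fp(\eta_{\fg_\fp}(s)-1)$ converges for $s>\alpha_\Phi$ and
  diverges for $s=\alpha_\Phi$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:adelic}]
  The generic fiber is a product of restrictions of scalars of absolutely
  almost simple groups, and zeta functions are multiplicative in direct
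  products. By commensurability we may thus assume that $\bG$ is as
  above. It suffices to show that
  $\sum_{\fp\notin S}(\zeta_{G_\fp}(s)-1)$ converges for $s>\alpha_\Phi$
  and diverges for $s=\alpha_\Phi$.

  Each summand is finite for $s\ge\alpha_\Phi$. Indeed, for any $\fp$ and
  sufficiently large $j$, the group $\exp(p^j\fg_\fp)$ is a uniform open
  subgroup of $G_\fp$. By \cite[Section~2]{Jai}, which includes $p=2$,
  its zeta function is $\eta_{p^j\fg_\fp}$. This equals
  $|\fg_\fp:p^j\fg_\fp|\,\eta_{\fg_\fp}$, because $p^j\fg_\fp$ is
  isomorphic to $\fg_\fp$ with the bracket multiplied by $p^j$, and
  $\omega\mapsto\omega^{p^j}$ maps $\fg_\fp^\vee$ onto itself with kernel
  of order $|\fg_\fp:p^j\fg_\fp|$. Now apply \eqref{eq:index} and
  Proposition~\ref{prop:integral}.

  We may therefore discard finitely many primes. By
  Proposition~\ref{prop:finite}, each of the sums
  $\sum_\fp(\zeta_{\bar G_\fp}(s)-1)$ and
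  $\sum_\fp(\eta_{\bar\fg_\fp}(s)-1)$ converges exactly when
  $s>1/\kappa$. Together with Theorem~\ref{thm:compare}, this shows that
  $\sum_\fp(\zeta_{G_\fp}(s)-1)$ converges if and only if
  $\sum_\fp(\eta_{\fg_\fp}(s)-1)$ does. Proposition~\ref{prop:integral}
  finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \cite[Theorem~3.3 and Proposition~4.6]{LL}, the wCSP implies that
  $\Gamma$ has a subgroup of finite index whose zeta function is a power
  of $\zeta_{\bG(\C)}$ times the zeta function of an open subgroup of
  $\prod_{\fp\notin S}\bG(O_\fp)$. The first factor has abscissa $r/N$ by
  \cite[Theorem~5.1]{LL}. The second has abscissa $\alpha_\Phi>r/N$ by
  Theorem~\ref{thm:adelic} and Proposition~\ref{prop:integral}.
\end{proof}

\section{Finite Groups of Lie Type and Their Lie
  Algebras}\label{sec:finite}

We use freely that a connected linear algebraic group of dimension $e$
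over $\F_q$ has between $(q-1)^e$ and $(q+1)^e$ rational points. If the
group is reductive with root system $\Psi$, the $p$-part of this number
is $q^{|\Psi^+|}$. Let $h=2N/r$ and $h^\vee$ be the Coxeter number and
the dual Coxeter number of $\Phi$.

\begin{lem}\label{lem:roots}
  We have $h^\vee-1\ge\kappa$. If $\Psi$ is a root subsystem of $\Phi$ or
  $\Phi^\vee$ of rank $r-z$ with $z\ge1$, then
  $N-|\Psi^+|\ge\kappa(z+1)$.
\end{lem}

\begin{proof}
  For $r=1$ both claims are clear. For $r\ge2$, let $h'$ be the largest
  Coxeter number of a proper connected subdiagram of the Dynkin diagram.
  \[
  \begin{array}{c|ccccccccc}
    &A_r&B_r&C_r&D_r&E_6&E_7&E_8&F_4&G_2\\ \hline
    h&r+1&2r&2r&2r-2&12&18&30&12&6\\
    h'&r&2r-2&2r-2&2r-4&8&12&18&6&2\\
    h^\vee-1&r&2r-2&r&2r-3&11&17&29&8&3
  \end{array}
  \]
  Since $2\kappa=rh/(r+1)$, the table shows that
  $h'\le2\kappa<h\le2(h^\vee-1)$. The system $\Psi$ lies in a parabolic
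  subsystem of the same rank \cite[Ch.~VI, \S1.7]{Bo}. Hence
  $|\Psi^+|\le(r-z)h'/2\le\kappa(r-z)$. Subtract this from
  $N=\kappa(r+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
  As $p$ is large, the Killing form identifies $\fl^\vee$ with $\fl$, and
  \[
  \eta_\fl(s)-1=\sum_{b=1}^N|Y_b(\F_q)|\,q^{-b(2+s)},\qquad
  Y_b=\{y\mid\rk\ad y=2b\}.
  \]
  This is at least $(q^d-1)q^{-N(2+s)}\gtrsim q^{r-Ns}$. The group
  $L=\bL(\F_q)$ has at least $q^r$ conjugacy classes
  \cite[Theorem~3.7.6]{Ca}, and $\sum_\chi\chi(1)^2=|L|\lesssim
  q^{r+2N}$. So at least half of its non-trivial irreducible characters
  have degree $\lesssim q^N$, and $\zeta_L(s)-1\gtrsim q^{r-Ns}$. Note
  that this argument also applies to the adjoint group.

  For the upper bounds it suffices to prove
  \begin{equation}\label{eq:z}
    f(s)-1\lesssim\sum_{z=0}^rq^{z-\kappa(z+1)s},
  \end{equation}
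  since the exponent is an affine function of $z$ and so is largest at
  $z=0$ or $z=r$.

  \emph{The Lie algebra.} The complex simple Lie algebra of type $\Phi$
  is a finite union of Jordan classes. Such a class consists of the
  conjugates of the elements $y+e$, where $y$ runs over the semi-simple
  elements whose centralizer is a given Levi subalgebra, and $e$ is a
  given nilpotent element of that subalgebra. Let $\Psi$ be the root
  system of the Levi subalgebra and $r-z$ the rank of $\Psi$. The orbits
  in the class have a common dimension $2b\ge2(N-|\Psi^+|)$, and the
  class has dimension at most $z+2b$. If $z=0$ and $e\neq0$, then
  $b\ge h^\vee-1$ by \cite{Wa}. So Lemma~\ref{lem:roots} gives
  $b\ge\kappa(z+1)$ for every non-zero class. Consequently, for each
  $b\ge1$ with $Y_b\ne\varnothing$ there is $z\in\{0,\dots,r\}$ such that
  \[
  \dim Y_b\le z+2b\qquad\text{and}\qquad b\ge\kappa(z+1).
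  \]
  In a Chevalley basis $Y_b$ is defined over $\Z$, so the same holds in
  large characteristic. As $Y_b$ is defined by polynomials of bounded
  degree, $|Y_b(\F_q)|\lesssim q^{\dim Y_b}$; see~\cite{LW}. This gives
  \eqref{eq:z} for $\eta_\fl$.

  \emph{The group.} Let $\bL^*$ be the dual group and $L^*=\bL^*(\F_q)$.
  By Lusztig's Jordan decomposition (\cite{Lu}, \cite[Theorem~13.23 and
  Remark~13.24]{DM}), the set $\Irr(L)$ is partitioned into series of
  bounded size, indexed by the classes of semi-simple elements
  $y\in L^*$. The degrees in the series of $y$ are divisible by
  $|L^*:C_{L^*}(y)|_{p'}$. The centralizer $C_{\bL^*}(y)$ has boundedly
  many components, and its identity component is reductive of maximal
  rank. If $\Psi$ is its root system, these degrees are therefore
  $\gtrsim q^{N-|\Psi^+|}$.

  The number of classes for which $\Psi$ has rank $r-z$ is
  $\lesssim q^z$. Indeed, up to conjugacy $y$ lies in one of boundedly
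  many rational maximal tori. Inside that torus it lies in
  $\bigcap_{\beta\in\Psi}\ker\beta$, which is one of boundedly many
  rational subgroups of dimension $z$, each with boundedly many
  components. By Lemma~\ref{lem:roots}, the classes with a given $z\ge1$
  contribute $\lesssim q^{z-\kappa(z+1)s}$. The classes with $z=0$
  account for boundedly many characters. By the Landazuri--Seitz bounds
  (\cite{LaS}, \cite[Table~5.3.A]{KL}), every non-trivial irreducible
  character of the quasi-simple group $L$ has degree
  $\gtrsim q^{h^\vee-1}\ge q^\kappa$. This gives \eqref{eq:z} for
  $\zeta_L$.
\end{proof}

\begin{cor}\label{cor:reductive}
  Let $\bL\subset\GL_n$ be a smooth group over $\F_q$ with $\bL^\circ$
  reductive, whose dimension and number of components are bounded. Let
  $\fl$ be its Lie algebra. If $p$ is large, then
  $\zeta_{\bL(\F_q)}\sim\eta_\fl$. Moreover, $\bL(\F_q)$ has no
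  non-trivial normal $p$-subgroup, and $\fl$ has no non-zero ideal
  consisting of nilpotent matrices.
\end{cor}

\begin{proof}
  By \eqref{eq:index}, and as $p$ is large, we may assume that $\bL$ is
  connected. There are central isogenies of bounded degree
  \[
  \mathbf{Z}\times\prod_i\Res_{\F_{q_i}|\F_q}\bL_i\longrightarrow\bL
  \longrightarrow
  \mathbf{Z}'\times\prod_i\Res_{\F_{q_i}|\F_q}\bL_i^{\mathrm{ad}} .
  \]
  Here $\mathbf{Z},\mathbf{Z}'$ are tori of the same dimension $z$, and
  $\bL_i$ is simply connected and absolutely almost simple, of rank $r_i$
  and with $N_i$ positive roots. For large $p$ the isogenies induce
  isomorphisms of Lie algebras. On rational points their images have
  bounded index, by Lang's theorem. Thus \eqref{eq:index} gives
  \[
  q^z\prod_i\zeta_{\bL_i^{\mathrm{ad}}(\F_{q_i})}\lesssim
  \zeta_{\bL(\F_q)}\lesssim q^z\prod_i\zeta_{\bL_i(\F_{q_i})} .
  \]
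  By Proposition~\ref{prop:finite} and the lower bound for adjoint groups
  noted in its proof, both $\zeta_{\bL(\F_q)}(s)$ and $\eta_\fl(s)$ are
  $\sim q^z\prod_i(1+q_i^{r_i-N_is})$.

  The unipotent radicals of two opposite rational Borel subgroups give
  Sylow $p$-subgroups of $\bL(\F_q)$ that intersect trivially. Finally,
  an ideal of nilpotent matrices projects to zero in each simple Lie
  algebra $\Lie\bL_i$. So it lies in the Lie algebra of a torus, and
  hence vanishes.
\end{proof}

\section{The Orbit Method and Stabilizers}\label{sec:stab}

In this section and the next we omit finitely many primes and write
$\fo=O_\fp$, $F=K_\fp$, $k=\fo/\fp$, $G=G_\fp$, $\fg=\fg_\fp$ and
$\sM=\Mat_n(\fo)$. We may assume the following.
\begin{itemize}
\item[$\circ$] The prime $p$ is large and unramified in $K$. In
  particular, $p>2n$ and $p>d\,[K:\Q]+2$.
\item[$\circ$] Over $\fo$, the group $\bG\subset\GL_n$ is smooth with
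  connected fibers and Lie algebra $\fg$. In particular, $\bar G=\bG(k)$.
\item[$\circ$] The form $\tr(xy)$ is non-degenerate on $\bar\fg$. Hence
  $\sM=\fg\oplus\fm$, where the orthogonal complement $\fm$ satisfies
  $[\fg,\fm]\subset\fm$.
\end{itemize}
Fix a character $\psi$ of $F$ that is trivial on $p\fo$ but not on $\fo$.
For $x\in F\fg$ put $\omega_x(y)=\psi(\tr(xy))$. Then $x\mapsto\omega_x$
induces a $G$-equivariant isomorphism $F\fg/p\fg\to\fg^\vee$.

\subsection{The Orbit Method for Pro-$p$ Subgroups}
Let $\mathcal N$ be the set of $y\in\sM$ with $\bar y$ nilpotent. For
such $y$ we have $y^j\in p^{\lfloor j/n\rfloor}\sM$, whereas
$v_p(j!)\le(j-1)/(2n)$ for $j\ge1$. Using
$y^j-z^j=\sum_{a+b=j-1}y^a(y-z)z^b$, one sees that $\exp$ and $\log$ are
mutually inverse isometries between $\mathcal N$ and $1+\mathcal N$.
Modulo $p$ they are given by the truncated series, and they match
$\fg\cap\mathcal N$ with $G\cap(1+\mathcal N)$. In particular,
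$G^{(1)}=\exp(p\fg)$ is the kernel of $G\to\bar G$, and the pro-$p$
subgroups of $G$ are torsion-free of dimension less than $p-2$. For such
groups the Lie correspondence \cite[Theorems~A and~B]{GK} and the orbit
method \cite[Section~5]{G} give the following.

\begin{thm}\label{thm:orbit}
  Let $U$ be an open pro-$p$ subgroup of $G$. Then $\fu=\log U$ is a Lie
  subring of $\fg$. For every $\tau\in\fu^\vee$, the stabilizer $U_\tau$
  equals $\exp(\Rad\tau)$, and the formula
  \[
  \theta_\tau(\exp y)=\frac1{\deg\tau}\sum_{\sigma\in U\tau}\sigma(y)
  \qquad(y\in\fu)
  \]
  defines an irreducible character $\theta_\tau$ of $U$, of degree
  $\deg\tau=|U\tau|^{1/2}$.
\end{thm}

Being an isometry, $\exp\colon\fu\to U$ preserves the normalized Haar
measures, and hence the indices of corresponding subgroups.

\begin{defn}
  A \emph{nil lattice} is the pre-image $\fu\subset\fg$ of a Lie
  $k$-subalgebra $\bar\fu\subset\bar\fg$ consisting of nilpotent
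  matrices. A \emph{cell} is a finite set of the form
  \[
  E=E(\fu,\tau)=\{\omega\in\fg^\vee\mid\omega|_\fu=\tau\},
  \]
  where $\fu$ is a nil lattice and $\tau\in\fu^\vee$. Its stabilizers are
  \[
  G_E=\{g\in G\mid gE=E\},\qquad
  \fg_E=\{y\in\fg\mid\omega([y,\fu])=1\text{ for all }\omega\in E\}.
  \]
\end{defn}

By Engel's theorem, any product of $n$ elements of a nil lattice $\fu$
lies in $p\sM$. So the Hausdorff series converges in $\fu$, and
$U=\exp\fu$ is a pro-$p$ group containing $G^{(1)}$, with
$\bar U=\exp\bar\fu$. The cell $E$ is a coset of the annihilator of
$\fu$. Hence it determines $\fu$ and $\tau$, both $G_E$ and $\fg_E$
normalize $\fu$, and $G_E$ fixes $\tau$.

\subsection{Stabilizers as Linear Sections}
Let $\epsilon^2=0$. The tangent group $\mathrm{T}\bG$ is defined by
$\mathrm{T}\bG(R)=\bG(R[\epsilon])$. Its $k$-points are the matrices
$(1+\epsilon w)g$ with $w\in\bar\fg$ and $g\in\bG(k)$, and its Lie
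algebra is $\bar\fg[\epsilon]=\bar\fg+\epsilon\bar\fg$. It acts on
$\bar\fg$ by affine transformations. The action and its derivative are
\[
(1+\epsilon w)g\cdot v=gvg^{-1}+w,\qquad(y+\epsilon w)\cdot v=[y,v]+w .
\]
Fix $x\in F\fg$. Since $a\mapsto[a,x]$ is a derivation, the set
$A=\{a\in\sM\mid[a,x]\in\sM\}$ is an associative $\fo$-algebra, and
\[
\phi\colon A\to\Mat_n(k[\epsilon]),\qquad
\phi(a)=\bar a+\epsilon\,\overline{[a,x]},
\]
is a homomorphism. Its image $B$ is a unital $k$-subalgebra. An element
$g\in G$ lies in $A$ if and only if $gxg^{-1}-x\in\fg$, and then
$\phi(g)=(1+\epsilon\,\overline{gxg^{-1}-x})\,\bar g$. Thus, for
$g\in G\cap A$, $y\in\fg\cap A$ and $v\in\fg$,
\begin{equation}\label{eq:action}
  \phi(g)\cdot\bar v=\overline{g(x+v)g^{-1}-x},\qquad
  \phi(y)\cdot\bar v=\overline{[y,x+v]} .
\end{equation}

\begin{lem}\label{lem:linear}
  We have $\phi(G\cap A)=\mathrm{T}\bG(k)\cap B$ and
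  $\phi(\fg\cap A)=\bar\fg[\epsilon]\cap B$.
\end{lem}

\begin{proof}
  The inclusions $\subset$ are clear. Let $\pr\colon F\sM\to F\fg$ be the
  projection along $F\fm$. It maps $\sM$ onto $\fg$ and commutes with
  $\ad x$. So if $a\in A$ and $\phi(a)\in\bar\fg[\epsilon]$, then
  $\pr(a)\in\fg\cap A$ and $\phi(\pr(a))=\phi(a)$.

  Now let $a\in A$ with $\phi(a)\in\mathrm{T}\bG(k)$. The map
  $\bG\times\fm\to\Mat_n$, $(g,m)\mapsto g(1+m)$, is \'etale at
  $(\bar a,0)$. By Hensel's lemma, $a=g(1+m)$ with $g\in G$ and
  $m\in p\fm$. Put
  \[
  c=g^{-1}[a,x]\in\sM,\qquad\delta=g^{-1}[g,x]=x-g^{-1}xg\in F\fg .
  \]
  Then $\phi(a)=\bar g(1+\epsilon\bar c)$, so that $\bar c\in\bar\fg$.
  Moreover,
  \[
  c=(1+m)x-(x-\delta)(1+m)=[m,x]+\delta+\delta m .
  \]
  As $[m,x]\in F\fm$, we obtain $\delta=\pr(c)-\pr(\delta m)$. If
  $\delta\in p^{-j}\fg$ with $j\ge1$, this equation shows that
  $\delta\in p^{1-j}\fg$. Hence $\delta\in\fg$, and then the same
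  equation gives $\bar\delta=\bar c$. Therefore $g\in A$ and
  $\phi(g)=\bar g(1+\epsilon\bar\delta)=\phi(a)$.
\end{proof}

For any unital subalgebra $B\subset\Mat_n(k[\epsilon])$ and any linear
subspace $W\subset\bar\fg$, let $\bS_{B,W}$ be the scheme-theoretic
intersection of the linear space $B$ with the stabilizer of $W$ in
$\mathrm{T}\bG_k$. By the Cayley--Hamilton theorem it is closed under
inversion, so it is a subgroup scheme. Its Lie algebra is
$\{\xi\in\bar\fg[\epsilon]\cap B\mid\xi\cdot W\subset W\}$. Let
$\pi\colon\mathrm{T}\bG\to\bG$ be the map $\epsilon\mapsto0$.

\begin{lem}\label{lem:levi}
  If $p$ is large, then for all $B$ and $W$ the group $\bS_{B,W}$ is a
  semi-direct product $\bV\rtimes\bL$ of smooth $k$-subgroups such that:
  \begin{enumerate}
  \item $\Lie\bV$ consists of nilpotent matrices, and the truncated
    exponential maps it isomorphically onto the variety $\bV$;
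  \item $\bL^\circ$ is reductive, $\bL$ has boundedly many components,
    and $\pi|_\bL$ is a closed embedding;
  \item $\bL$ fixes a $k$-rational point of $W$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Choose a positive multiple $c$ of $(2n)!$ such that $\bG\subset\GL_n$
  is defined and smooth over $O[1/c]$. The pairs $(B,W)$ are the points
  of a closed subscheme $\mathcal P$ of a product of Grassmannians over
  $O[1/c]$. The groups $\bS_{B,W}$ are the fibers of one affine group
  scheme of finite type over $\mathcal P$. By Noetherian induction it
  suffices to prove the claim over a dense open subset of each integral
  closed subscheme $\mathcal Q\subset\mathcal P$, with bounds depending
  on~$\mathcal Q$.

  If the function field of $\mathcal Q$ has positive characteristic, we
  simply exclude that characteristic. Otherwise the generic fiber is
  smooth, by Cartier's theorem. By Mostow's theorem (\cite{Mo},
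  \cite[Proposition~5.4.1]{Co}) it is the semi-direct product of its
  unipotent radical $\bV$ and a subgroup $\bL$ with $\bL^\circ$
  reductive. Assertion (1) holds for every unipotent group in
  characteristic $0$. The kernel of $\pi|_\bL$ is a normal unipotent
  subgroup of $\bL$, hence trivial. Since $\bL$ is linearly reductive,
  its affine action on $W$ has a rational fixed point.

  The subgroups $\bV$ and $\bL$, the fixed point, and the isomorphisms
  and the embedding in the statement all extend over a dense open subset
  of $\mathcal Q$. After shrinking this subset, the fibers of $\bL$ are
  smooth, have a constant number of geometric components
  \cite[\S\S8--9]{EGA}, and have reductive identity component
  \cite[Proposition~3.1.9]{Co}.
\end{proof}

\begin{prop}\label{prop:stab}
  For every cell $E$ there are a subalgebra $\fn\subset\bar\fg$ of
  nilpotent matrices, a smooth subgroup $\bL\subset\bG_k$ with Lie
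  algebra $\fl$, and an element $\omega_0\in E$ such that:
  \begin{enumerate}
  \item $\bL^\circ$ is reductive and $\bL$ has boundedly many components;
  \item $\overline{G_E}=\exp(\fn)\,\bL(k)$ and
    $\overline{\fg_E}=\fn+\fl$, and both normalize $\fn$;
  \item $\bL(k)\subset\overline{G_{\omega_0}}$ and
    $\fl\subset\overline{\Rad\omega_0}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $E=E(\fu,\tau)$, choose $x$ with $\omega_x\in E$, and let $A$,
  $\phi$, $B$ be attached to $x$. Let $W\subset\bar\fg$ be the orthogonal
  space of $\bar\fu$ for the trace form, and let $\bS=\bS_{B,W}$. A
  character $\omega_z$ is trivial on $\fu$ if and only if $z\in\fg$ and
  $\bar z\in W$. Hence
  $E=\{\omega_{x+v}\mid v\in\fg,\ \bar v\in W\}$. By \eqref{eq:action}
  and the identity $\omega_z([y,u])=\omega_{[z,y]}(u)$,
  \[
  G_E=\{g\in G\cap A\mid\phi(g)\in\bS(k)\},\qquad
  \fg_E=\{y\in\fg\cap A\mid\phi(y)\in\Lie\bS\}.
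  \]
  Lemma~\ref{lem:linear} gives $\phi(G_E)=\bS(k)$ and
  $\phi(\fg_E)=\Lie\bS$. Write $\bS=\bV\rtimes\bL$ as in
  Lemma~\ref{lem:levi}, put $\fn=\pi(\Lie\bV)$, and identify $\bL$ with
  $\pi(\bL)$. Then (1) holds, and (2) follows because $\pi\circ\phi$ is
  reduction modulo $p$. If $\bar v_0\in W$ is the fixed point of $\bL$,
  then $\omega_0=\omega_{x+v_0}$ satisfies (3), again by
  \eqref{eq:action}.
\end{proof}

\section{Counting Representations}\label{sec:count}

\subsection{Blocks}
We first distribute $\zeta_G$ over the cells. For $E=E(\fu,\tau)$ and
$\chi\in\Irr(G)$ put
\begin{equation}\label{eq:mult}
  m_\chi(E)=\int_\fu\chi(\exp y)\,\tau(y)^{-1}\,dy
  =\frac{\langle\chi|_U,\theta_\tau\rangle}{\deg\tau}\ \ge0,
\end{equation}
where $\fu$ has measure $1$. The second equality follows from
Theorem~\ref{thm:orbit}, because the integral depends only on the orbit
$U\tau$. Define
\[
\zeta_E(s)=\sum_{\chi\in\Irr(G)}m_\chi(E)\,\chi(1)^{-1-s},\qquad
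\eta_E(s)=\sum_{\omega\in E}(\deg\omega)^{-2-s}.
\]
Let $\fu'\supset\fu$ be another nil lattice. Then $E$ is the disjoint
union of the cells $E'=E(\fu',\tau')$ with $\tau'|_\fu=\tau$. The sum of
these $\tau'$ equals $|\fu':\fu|\,\tau$ on $\fu$ and vanishes elsewhere.
Hence $m_\chi(E)=\sum_{E'}m_\chi(E')$, and so
\begin{equation}\label{eq:additive}
  \zeta_E=\sum_{E'}\zeta_{E'},\qquad\eta_E=\sum_{E'}\eta_{E'}.
\end{equation}
We compare $\zeta_E$ with $\eta_E$ for cells that are blocks, in the
sense of imprimitivity, for both $G$ and $\fg$.

\begin{defn}
  A cell $E=E(\fu,\tau)$ is a \emph{block} if the following hold for
  every $\omega\in E$.
  \begin{itemize}
  \item[(B1)] If $g\in G$ and $g\omega\in E$, then $g\in G_E$.
  \item[(B2)] If $y\in\fg$ and $\omega([y,\fu])=1$, then $y\in\fg_E$.
  \end{itemize}
  For each block fix $\fn$, $\bL$, $\omega_0$ as in
  Proposition~\ref{prop:stab}. The block is \emph{terminal} if
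  $\fn\subset\bar\fu$.
\end{defn}

The implication in (B1) is automatic if $g$ normalizes $\fu$, for then
$gE$ and $E$ are cosets of the same subgroup. The implication in (B2) is
automatic if $y$ normalizes $\fu$, for then all elements of $E$ agree on
$[y,\fu]$. In particular, every cell $E(p\fg,\tau)$ is a block.

\begin{lem}\label{lem:refine}
  If the block $E=E(\fu,\tau)$ is not terminal, there is a nil lattice
  $\fu'\supsetneq\fu$ such that all cells $E'=E(\fu',\tau')$ contained in
  $E$ are blocks.
\end{lem}

\begin{proof}
  Since $\fn$ normalizes $\bar\fu$, the sum $\bar\fu+\fn$ is a
  subalgebra, and it consists of nilpotent matrices by Engel's theorem.
  Let $\fu'$ be its pre-image. It is normalized by $G_E$ and by $\fg_E$.
  Let $\omega\in E'$. If $g\omega\in E'$, then $g\in G_E$ by (B1) for
  $E$. If $\omega([y,\fu'])=1$, then $y\in\fg_E$ by (B2) for $E$. So $g$
  and $y$ normalize $\fu'$, and the preceding remark applies.
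\end{proof}

\subsection{Terminal Blocks}
Let $E=E(\fu,\tau)$ be a terminal block. Put $U=\exp\fu$, $H=UG_E$ and
$\fh=\fu+\fg_E$. By Proposition~\ref{prop:stab}(2), we have
$\bar H=\bar U\,\bL(k)$ and $\bar\fh=\bar\fu+\fl$. The normal
$p$-subgroup $\bar U\cap\bL(k)$ of $\bL(k)$ and the ideal
$\bar\fu\cap\fl$ of $\fl$ are trivial by Corollary~\ref{cor:reductive}.
Thus
\begin{equation}\label{eq:quotient}
  H/U\cong\bL(k),\qquad\fh/\fu\cong\fl,\qquad
  |G:H|=\frac{|\bG(k)|}{|\bar\fu|\,|\bL(k)|}\sim
  \frac{|\bar\fg|}{|\bar\fu|\,|\fl|}=|\fg:\fh| .
\end{equation}
Put $\fr=\Rad\omega_0$. Conditions (B1) and (B2) give
$G_{\omega_0}\subset G_E$ and $\fr\subset\fg_E$. By
Proposition~\ref{prop:stab}(3), therefore,
\begin{equation}\label{eq:fixed}
  H=UG_{\omega_0},\qquad\fh=\fu+\fr .
\end{equation}

\begin{lem}\label{lem:lie}
  We have $\eta_E(s)=|\fg:\fh|^{-1-s}(\deg\tau)^{-2-s}\,\eta_\fl(s)$.
\end{lem}

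\begin{proof}
  Let $\omega\in E$, and let $\perp$ refer to the alternating form
  $\omega([y,z])$ on $\fg$. This form is non-degenerate on the finite
  group $\fg/\Rad\omega$. By (B2) we have $\fu^\perp=\fg_E$, so that
  $\Rad\omega\subset\fh^\perp\subset\fh$. Consequently
  \[
  (\deg\omega)^2=|\fg:\fh|\,|\fh:\fh^\perp|\,|\fh^\perp:\Rad\omega|
  =|\fg:\fh|^2\,|\fh:\fh^\perp| .
  \]
  The summands in $\fh=\fu+\fr$ are orthogonal, since
  $\fr\subset\fg_E$. Hence $\fh/\fh^\perp$ is the direct sum of
  $\fu/(\fu\cap\fu^\perp)$ and $\fr/(\fr\cap\fr^\perp)$. The first group
  has order $(\deg\tau)^2$. Let $\mu\in\fl^\vee$ be the character of
  $\fh/\fu$ given by $\omega\omega_0^{-1}$. On $\fr$ the form is the
  pull-back of $\mu([y,z])$ along the surjection $\fr\to\fh/\fu$, so the
  second group has order $(\deg\mu)^2$. We conclude that
  \[
  \deg\omega=|\fg:\fh|\,\deg\tau\,\deg\mu .
  \]
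  As $\omega$ runs over $E$, each $\mu\in\fl^\vee$ occurs $|\fg:\fh|$
  times.
\end{proof}

\begin{lem}\label{lem:group}
  We have $\zeta_E(s)=|G:H|^{-1-s}(\deg\tau)^{-2-s}\,\zeta_{\bL(k)}(s)$.
\end{lem}

\begin{proof}
  The character $\theta=\theta_\tau$ is $H$-invariant, because $G_E$
  fixes $\tau$.

  \emph{Step 1: $\theta$ extends to $H$.} By \cite[Corollary~11.31]{Is}
  it suffices to extend $\theta$ to the pre-image $P$ of each Sylow
  subgroup of $H/U$. For primes other than $p$ this is possible because
  the orders are coprime \cite[Corollary~8.16]{Is}. So let $P$ be
  pro-$p$, and let $\sigma$ be the restriction of $\omega_0$ to $\log P$.
  By \eqref{eq:fixed} we have $P=UP_\sigma$. Hence, by
  Theorem~\ref{thm:orbit},
  \[
  |\log P:\Rad\sigma|=|P:P_\sigma|=|U:U\cap P_\sigma|
  =|\fu:\fu\cap\Rad\sigma| .
  \]
  Thus $\log P=\fu+\Rad\sigma$. It follows that
  $\Rad\tau=\fu\cap\Rad\sigma$ and $\deg\sigma=\deg\tau$. Restriction to
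  $\fu$ therefore maps the orbit $P\sigma=U\sigma$ bijectively onto
  $U\tau$, and the character formula shows that $\theta_\sigma$ extends
  $\theta$.

  \emph{Step 2: if $g\in G\smallsetminus H$, then $\theta$ and
  ${}^g\theta$ are orthogonal on $U\cap gUg^{-1}$.} Suppose not. By the
  character formula there are $u,u'\in U$ such that the characters
  $u\tau$ of $\fu$ and $gu'\tau$ of $g\fu g^{-1}$ agree on
  $\fu\cap g\fu g^{-1}$. They then have a common extension to $\fg$,
  which lies in $uE\cap gu'E$. By (B1) we get $u^{-1}gu'\in G_E$, and so
  $g\in H$, a contradiction.

  \emph{Step 3.} Let $\tilde\theta$ extend $\theta$ to $H$. By
  Gallagher's theorem \cite[Corollary~6.17]{Is}, the characters
  $\tilde\theta\beta$ with $\beta\in\Irr(H/U)$ are irreducible. Their
  restrictions to $U$ are multiples of $\theta$. By Step~2 and Mackey's
  criterion, each induced character on the right-hand side of
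  \[
  \Ind_U^G\theta=\sum_{\beta\in\Irr(H/U)}\beta(1)\,
  \Ind_H^G(\tilde\theta\beta)
  \]
  is irreducible. Now \eqref{eq:mult} and Frobenius reciprocity give
  \[
  \zeta_E(s)=\frac1{\deg\tau}\sum_{\beta\in\Irr(H/U)}\beta(1)
  \big(|G:H|\,\beta(1)\deg\tau\big)^{-1-s},
  \]
  which is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}
For terminal blocks we have $\zeta_E\sim\eta_E$, by Lemmas~\ref{lem:lie}
and~\ref{lem:group}, by \eqref{eq:quotient} and by
Corollary~\ref{cor:reductive}. The constant is independent of $\fp$ and
$E$. By Lemma~\ref{lem:refine}, equation \eqref{eq:additive} and
descending induction on $\dim\bar\fu$, the same estimate, with the same
constant, holds for all blocks.

We sum it over the blocks $E=E(p\fg,\tau)$ with $\tau\ne1$. These
partition $\fg^\vee\smallsetminus\bar\fg^\vee$, so the $\eta_E$ add up to
$\eta_\fg-\eta_{\bar\fg}$. By Fourier inversion on $p\fg$,
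\[
\sum_{\tau\ne1}m_\chi(E(p\fg,\tau))=\chi(1)-\langle\chi|_{G^{(1)}},1\rangle .
\]
Since $G^{(1)}$ is normal in $G$, this is $0$ if $\chi$ factors through
$\bar G$, and $\chi(1)$ otherwise. So the $\zeta_E$ add up to
$\zeta_G-\zeta_{\bar G}$. \qed

\section{Integrals of Minors}\label{sec:integrals}

It remains to prove Proposition~\ref{prop:integral}. We use the notation
of Section~\ref{sec:results}.

\subsection{The Constant $\alpha_\Phi$}\label{sec:constant}
By Hironaka's theorem~\cite{Hi}, a projective variety in characteristic
$0$ has a projective resolution that is an isomorphism over the smooth
locus. Applied to the closure of the graph of $(f_0:\dots:f_m)$ in
$\bP^d\times\bP^m$, it yields an adapted variety dominating $\bP^d$.

Let $X$ be any adapted variety. The divisor $\sum\lambda_iD_i$ is the
pull-back of the hyperplane at infinity of $\bP^m$, and all $f_j$ are
regular on its complement $X_0\supset\bA^d$. As the Lie algebra is
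perfect, the coordinates $x_1,\dots,x_d$ are linear combinations of the
entries of $\mathcal R(x)$. They define a morphism
$X_0\to\bA^d\subset X_0$. It is the identity on a dense open set, hence
everywhere. Thus $X_0=\bA^d$, and all $\lambda_i$ are positive.

It follows that $\max_i\rho_i/\lambda_i$ is the least real number $t$ for
which the divisor
\[
\Delta_t(X)=\operatorname{div}(dx)+t\sum_i\lambda_iD_i
=\sum_i(t\lambda_i-\rho_i)D_i
\]
is effective. Any two adapted varieties are dominated by a third, again
by Hironaka's theorem. If $\gamma\colon X'\to X$ is a morphism of adapted
varieties extending the identity of $\bA^d$, then
\[
\gamma_*\Delta_t(X')=\Delta_t(X),\qquad
\Delta_t(X')=\gamma^*\Delta_t(X)+J,
\]
where $J\ge0$ is the divisor of the Jacobian of $\gamma$. Hence
$\Delta_t(X')$ is effective if and only if $\Delta_t(X)$ is, and
\eqref{eq:alpha} does not depend on $X$. It does not depend on the basis,
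since a change of basis preserves the span of the $f_j$ and multiplies
$dx$ by a scalar. It is also unchanged by extending the ground field,
which only splits each $D_i$ into components with the same $\lambda_i$
and $\rho_i$. Therefore $\alpha_\Phi$ depends only on $\Phi$.

Finally, let $X$ dominate $\bP^d$. The strict transform of the hyperplane
at infinity has $\rho=d+1$ and $\lambda=2N$, because $2N$ is the generic
rank of $\mathcal R(x)$. Hence $\alpha_\Phi\ge(d+1)/N-2=(r+1)/N$.

\subsection{Proof of Proposition~\ref{prop:integral}}
We have proved the first assertion. Now let $X$ be an adapted variety
over $K$ for the basis fixed in Section~\ref{sec:reduction}. Let $\fp$ be
any prime and identify $\fg_\fp^\vee$ with $K_\fp^d/O_\fp^d$. Suppose
that $\omega$ corresponds to $x$ and that $\mathcal R(x)$ has elementary
divisors $a_1,\dots,a_d$. Then
$(\deg\omega)^2=\prod_i\max(1,|a_i|)=\max_j|f_j(x)|$. Thus
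\begin{equation}\label{eq:integral}
  \eta_{\fg_\fp}(s)=\int_{K_\fp^d}\big(\max_j|f_j(x)|\big)^{-t}\,|dx|,
  \qquad t=1+s/2,
\end{equation}
where $O_\fp^d$ has measure $1$. Let $s\ge\alpha_\Phi$, so that the
numbers $b_i=t\lambda_i-\rho_i$ are non-negative.

Cover $X$ by finitely many affine charts, on each of which every $D_i$
has an equation $z_i$. On such a chart, the form
$\nu=\prod_iz_i^{\rho_i}\,dx$ is regular and nowhere zero, and the
functions $\tilde f_j=f_j\prod_iz_i^{\lambda_i}$ are regular and generate
the unit ideal. The measure integrated in \eqref{eq:integral} becomes
\begin{equation}\label{eq:density}
  \big(\max_j|\tilde f_j|\big)^{-t}\,\prod_i|z_i|^{b_i}\,|\nu| .
\end{equation}
Its density with respect to $|\nu|$ is locally bounded, and $X(K_\fp)$ is
compact. Hence $\eta_{\fg_\fp}(s)$ is finite for every $\fp$.

After inverting a positive integer, $X$ extends to a smooth projective
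scheme over the localization of $O$, and the charts and divisors extend
with all the properties just listed. So, for almost all $\fp$, the space
$X(K_\fp)=X(O_\fp)$ is the disjoint union of the fibers of the reduction
map to $X(\F_q)$. Each fiber consists of integral points of one chart. On
it we have $\max_j|\tilde f_j|=1$, and it has $|\nu|$-volume $q^{-d}$ by
Hensel's lemma.

The fibers over $\bA^d(\F_q)$ make up $O_\fp^d$ and contribute $1$ to
\eqref{eq:integral}. There are $O(q^{d-1})$ other fibers, and on each of
them $|z_i|\le q^{-1}$ for some $i$. By \eqref{eq:density},
\[
\eta_{\fg_\fp}(s)-1=O\big(q^{-1-\min_ib_i}\big).
\]
If $s>\alpha_\Phi$, then all $b_i$ are positive, and the sum over $\fp$
converges.

If $s=\alpha_\Phi$, then $b_i=0$ for some $i$. Each fiber over an
$\F_q$-point of $D_i\smallsetminus\bigcup_{j\ne i}D_j$ then contributes
exactly $q^{-d}$. Let $K'$ be a finite Galois extension of $K$ over which
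the geometric components of $D_i$ are defined. For almost all $\fp$ that
split completely in $K'$, the Lang--Weil estimate~\cite{LW} provides at
least $q^{d-1}/2$ such points. For these primes,
$\eta_{\fg_\fp}(s)-1\ge1/(2q)$. They have positive density by
Chebotarev's theorem, so the sum over $\fp$ diverges. \qed

\end{document}
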